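\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Non-maximal irreducible subgroups]{Non-maximal irreducible subgroups of
classical algebraic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

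\begin{abstract}
Let $G$ be a simple classical algebraic group in characteristic $p\geqs 0$ and let $V$ be a
$p$-restricted, tensor indecomposable irreducible module, other than a twist of the natural
one. A theorem of Burness, Marion and Testerman lists the non-maximal subgroups $H$ of
positive dimension for which $V|_H$ is irreducible and $V|_{H^0}$ is reducible, apart from
decomposition subgroups acting on spin modules. We give a short proof, starting from the
same earlier classifications. We also correct the list, which in particular lacks an
infinite family in characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p\geqs 0$ and a simple algebraic
group $G$ over $K$. A closed subgroup $H$ of positive dimension and a nontrivial irreducible
$KG$-module $V$ form an \emph{irreducible triple} $(G,H,V)$ when $V|_H$ is irreducible. For
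connected $H$, these triples were found by Dynkin \cite{Dynkin} in characteristic zero and by
Seitz \cite{Seitz} and Testerman \cite{Test} in general. One of Seitz's families was later
enlarged by Cavallin and Testerman \cite{CT}. Ghandour \cite{Gh} treated the disconnected
subgroups of exceptional groups.

For disconnected subgroups of classical groups, the first results are due to Ford
\cite{Ford}, and the maximal subgroups are dealt with in the memoirs \cite{BGMT,BGT}.
Burness, Marion and Testerman \cite{BMT} then passed from maximal subgroups to arbitrary
ones. Our purpose is to give a much shorter proof of this last step. The setting is the
following.

\begin{hyp}\label{h}
The group $G$ is simply connected of type $A_n$ ($n\geqs1$), $B_n$ ($n\geqs3$), $C_n$
($n\geqs2$) or $D_n$ ($n\geqs4$), with natural module $W$. The irreducible module
$V=V_G(\l)$, of highest weight $\l=\sum a_i\l_i$, is nontrivial, $p$-restricted and tensor
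indecomposable, and it is not the twist of $W$ by an automorphism of $G$. The subgroup $H$
is closed and of positive dimension.
\end{hyp}

Since $Z(G)$ acts on $V$ by scalars, we always assume $Z(G)\leqs H$. Descriptions of
subgroups, and inclusions between them, are to be read modulo $Z(G)$.

\begin{definition}[\cite{BMT}]
A subgroup of $B_n$ or $D_n$ is a \emph{decomposition subgroup} if it permutes the terms of
an expression $W=W_1+\cdots+W_t$ of $W$ as a sum of pairwise orthogonal proper subspaces.
When $p=2$, the term also covers the decomposition subgroups of the stabilizer $B_{n-1}<D_n$
of a non-singular $1$-space, and the images of decomposition subgroups under the special
isogeny $B_n\to C_n$.
\end{definition}

By a \emph{spin module} we mean $V_{B_n}(\l_n)$, $V_{D_n}(\l_{n-1})$ or $V_{D_n}(\l_n)$, and
also $V_{C_n}(\l_n)$ if $p=2$.

\begin{theorem}\label{t:main}
Assume Hypothesis \ref{h}. Suppose that $H$ is not maximal in $G$ and that $V|_{H^0}$ is
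reducible. If $V|_H$ is irreducible, then
\begin{itemize}
\item[{\rm (a)}] $(G,H,\l)$ appears in Table \ref{tab:main}, up to an automorphism of $G$; or
\item[{\rm (b)}] $V$ is a spin module and $H$ is a decomposition subgroup.
\end{itemize}
Conversely, $V|_H$ is irreducible for every entry of Table \ref{tab:main}.
\end{theorem}

\begin{table}[ht]\small
$$\begin{array}{lllll}\hline
 & G & H & \l & \text{Conditions}\\ \hline
{\rm (i)} & A_n & T_n.\Gamma & \l_k & 1<k<n,\ \Gamma<\Sym_{n+1}\text{ transitive on $k$-subsets}\\
{\rm (ii)} & B_4 & B_1^3.\Gamma & \l_3 & p=2,\ \Gamma=Z_3\text{ or }\Sym_3\\
{\rm (iii)} & C_4 & C_1^3.\Gamma & \l_3 & p=2,\ \Gamma=Z_3\text{ or }\Sym_3\\
{\rm (iv)} & C_4 & C_1^3.Z_3 & \l_2,\ \l_3 & p\neq2,\text{ and $p\neq3$ for $\l_3$}\\
{\rm (v)} & D_n & B_l^t.\Gamma & \l_1+\l_{n-1} & p=2,\ n=lt+1\text{ even},\ t>1,\ \Gamma\leqs\Sym_t\text{ transitive}\\
{\rm (vi)} & D_8 & C_1^4.\Gamma & \l_7 & p\neq3,\ \Gamma\leqs\Sym_4\text{ transitive, and proper if $p\neq2$}\\
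{\rm (vii)} & D_8 & C_2^2.2 & \l_7 & p=2\\ \hline
\end{array}$$
\caption{The non-maximal subgroups}\label{tab:main}
\end{table}

\begin{remark}
This is \cite[Theorem 1]{BMT} with three amendments to the table. Without them the statement
is false (we refer throughout to the arXiv version of \cite{BMT}).
\begin{itemize}
\item[(1)] In (i), \cite{BMT} asks for $\min\{k,n+1-k\}$-transitivity. The Frobenius group
$\Gamma<\Sym_7$ of order $21$ is not $2$-transitive, yet $T_6.\Gamma$ permutes the $21$
weight spaces of $\Lambda^2(K^7)$ transitively, so it is irreducible.
\item[(2)] Of the family (v), only a triality image of the case $n=4$, $\Gamma=Z_3$ occurs
in \cite{BMT}, where the overgroup $B_{n-1}<D_n$ is considered only for $p\neq2$. For
example, if $p=2$ then the $320$-dimensional module $V_{D_6}(\l_1+\l_5)$ restricts to
$B_1^5<B_5$ as a sum of five non-isomorphic irreducible modules of dimension $64$, which
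$\Sym_5$ permutes transitively.
\item[(3)] If $p=2$, then $C_1^4.\Sym_4$ and $C_2^2.2$ lie in a subgroup $B_4$ of $D_8$.
They are therefore not maximal, and must be listed.
\end{itemize}
\end{remark}

It is easier to prove a statement that does not mention maximality, since such a statement
can be used inductively.

\begin{theorem}\label{t:all}
Assume Hypothesis \ref{h}, with $V|_H$ irreducible and $V|_{H^0}$ reducible. Then either $V$
is a spin module and $H$ is a decomposition subgroup, or, up to an automorphism of $G$, we
have $N^0\leqs H\leqs N$ for a triple $(G,N,\l)$ in Table \ref{tab:all}.
\end{theorem}

\begin{table}[ht]\footnotesize
$$\begin{array}{rllllcl}\hline
 & G & N & \l & \text{One summand} & \kappa & \text{Conditions}\\ \hline
1 & A_n & T_n.\Sym_{n+1} & \l_k & \l_k & \binom{n+1}{k} & 1<k<n\\
2 & A_{2m-1} & D_m.2 & \l_m & 2\o_m & 2 & m\geqs2,\ p\neq2\\
3 & B_m & D_m.2 & \sum a_i\l_i & \sum_{i<m}a_i\o_i+(a_{m-1}+1)\o_m & 2 & p\neq2,\text{ Remark \ref{r:tab}}\\
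4 & A_{m(m+2)} & A_m^2.2 & \l_2 & 2\o_1\otimes\o_2 & 2 & m\geqs2,\ p\neq2\\
5 & C_{2m} & C_m^2.2 & \l_{2m-1}+a\l_{2m} & (a+1)\o_m\otimes(\o_{m-1}+a\o_m) & 2 & p=2a+3,\ \l\neq\l_1\\
6 & D_{2m} & (D_m^2.2).2 & \l_1+\l_{2m-1} & (\o_1+\o_m)\otimes\o_{m-1} & 4 & m\geqs3\text{ odd},\ p=2\\
7 & D_8 & C_2^2.2 & \l_7 & (\o_1+\o_2)\otimes\o_1 & 2 & p\neq5\\
8 & B_4 & B_1^2.2 & \l_4 & 3\o_1\otimes\o_1 & 2 & p\neq2,3\\
9 & C_4 & C_1^3.\Sym_3 & \l_2 & 2\o_1\otimes2\o_1\otimes0 & 3 & p\neq2\\
10 & C_4 & C_1^3.\Sym_3 & \l_3 & 3\o_1\otimes\o_1\otimes\o_1 & 3 & p\neq2,3\\
11 & D_8 & C_1^4.\Sym_4 & \l_7 & 3\o_1\otimes\o_1\otimes\o_1\otimes\o_1 & 4 & p\neq3\\
12 & C_{10} & A_5.2 & \l_3 & \o_1+2\o_4 & 2 & p\neq2,3\\
13 & B_4,\,C_4 & A_1^3.\Sym_3 & \l_3 & 3\o_1\otimes\o_1\otimes\o_1 & 3 & p=2\\
14 & D_{lt+1} & B_l^t.\Sym_t & \l_1+\l_{lt} & \text{see \eqref{e:ES}} & t & lt\text{ odd},\ t>1,\ p=2\\ \hline
\end{array}$$
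\caption{The groups $N$ in Theorem \ref{t:all}}\label{tab:all}
\end{table}

\begin{remark}\label{r:tab}
In each row, $V|_{N^0}$ is a sum of $\kappa$ pairwise non-isomorphic, $N$-conjugate
irreducible modules. The table gives the highest weight of one of them (with $\o_0=0$). In
rows 3, 5 and 6, $N$ stabilizes an orthogonal decomposition of $W$, and in rows 4, 7--11 and
13 (for $C_4$) it stabilizes a tensor decomposition. In row 12, $W=\Lambda^3(K^6)$. The
subgroup of $B_4$ in row 13 is the preimage of the subgroup of $C_4$. In row 14,
$N<B_{lt}<G$.

Row 3 is Ford's family. Here $a_m=1$ and $\l\neq\l_m$. Moreover, $p$ divides $a_i+a_j+j-i$
for any two consecutive nonzero coefficients with $i<j<m$, and $p$ divides $2a_i+2(m-i)+1$
for the largest $i<m$ with $a_i\neq0$. In particular $a_{m-1}+1<p$.
\end{remark}

As in \cite{BMT}, we place $H$ in a maximal geometric subgroup $M$, which is known from
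\cite{Seitz,CT,BGT}, and we quote \cite{BGMT} if there is no such $M$. The idea of projecting
$H^0$ to the simple factors of $M^0$ and applying \cite[1.6]{Seitz} also comes from
\cite{BMT}, but we use no result of that paper. Apart from the induction, there are three
savings.
\begin{itemize}
\item Since $H$ permutes the simple factors of $M^0$ transitively, all the projections of a
diagonal subgroup carry the same Frobenius twist. One short lemma (Lemma \ref{l:diag}) then
replaces the structure theory of subdirect products and the case-by-case comparison of
twisted weights.
\item When $M$ is the full orthogonal group of $W$, we move $H$ into a different geometric
subgroup of $G$. This replaces the analysis of the geometric subgroups of $D_n.2$, except for
two short weight calculations.
\item The normalizer of a maximal torus is handled by counting invariant bilinear forms.
\end{itemize}

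\section{Preliminaries}

\subsection{Notation and terminology}\label{ss:not}

Throughout, $X=H^0$. Fundamental weights are labelled as in Bourbaki. They are written $\l_i$
for $G$ and $\o_i$ for a subgroup. We identify $B_2$ with $C_2$ and $D_3$ with $A_3$. Modules
for a semisimple group, and projections to its simple factors, are understood to be taken in
its simply connected cover. Every dominant weight counts as $p$-restricted when $p=0$.

Let $p=2$. The special isogeny $B_n\to C_n$ is bijective. It pulls $V_{C_n}(\l)$ back to
$V_{B_n}(\l)$ if $a_n=0$, and it pulls the spin module back to a Frobenius twist of the spin
module. So Theorem \ref{t:all} for $B_n$ is equivalent to Theorem \ref{t:all} for $C_n$.

Still with $p=2$, let $E$ be the pull-back to $B_n$ of the natural module for $\Sp_{2n}$, and
let $S$ be the spin module. For $n=lt$, let $B_l^t.\Sym_t$ be the preimage of
$\Sp_{2l}\wr\Sym_t$, and let $E_i,S_i$ be the analogous modules for its $i$-th simple factor.
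On $B_l^t$ we have $E=\bigoplus E_i$ and $S=\bigotimes S_i$, so
\begin{equation}\label{e:ES}
(E\otimes S)|_{B_l^t}=\bigoplus_{i=1}^t\Big((E_i\otimes S_i)\otimes\bigotimes_{j\neq i}S_j\Big).
\end{equation}
By Steinberg's tensor product theorems these summands are irreducible, and they are pairwise
non-isomorphic. The formula for $S$ also shows that the spin embeddings $B_3<D_4$ and
$B_4<D_8$ carry $B_1^3.\Sym_3$, $B_1^4.\Sym_4$ and $B_2^2.2$ onto the tensor product
subgroups $C_1^3.\Sym_3$, $C_1^4.\Sym_4$ and $C_2^2.2$.

\subsection{Irreducible triples}

In the rest of this section $V$ may be any nontrivial irreducible module for a simple group
$G$. The first lemma is standard Clifford theory.

\begin{lem}\label{l:cliff}
Suppose $V|_H$ is irreducible. Then $H$ lies in no proper parabolic subgroup and $X$ is
reductive. Fix a Borel subgroup of $X$ and a maximal torus in it, and let $\chi$ be the sum of
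the positive coroots of $X$.
\begin{itemize}
\item[{\rm (i)}] The weights of $Z(X)^0$ on $V$ form one $H/X$-orbit, and no three distinct
ones are in arithmetic progression.
\item[{\rm (ii)}] The highest weight of each composition factor of $V|_X$ maximizes
$\la\,\cdot\,,\chi\ra$ on the weights of $V$.
\item[{\rm (iii)}] If a subquotient of $V|_X$ is a tensor product of irreducible $X$-modules,
then it is irreducible.
\end{itemize}
\end{lem}

\begin{proof}
A connected unipotent subgroup normalized by $H$ has a nonzero $H$-stable space of fixed
vectors, so it is trivial. This gives the first assertion. By Clifford's theorem, $V|_X$ is a
sum of $H$-conjugates of one irreducible module. The conjugating elements may be chosen to
normalize the Borel subgroup and the torus, and then they fix $\chi$. This proves (ii) and the
first part of (i). The second part of (i) holds because an orbit of the finite group $H/X$
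lies on a sphere. In a tensor product of irreducible modules, $\la\,\cdot\,,\chi\ra$ takes its
maximum only on the highest weight, which has multiplicity one. So (iii) follows from (ii).
\end{proof}

\begin{lem}[{\cite[1.6]{Seitz}}]\label{l:seitz}
The tensor product of two nontrivial $p$-restricted irreducible modules for a simple classical
group is irreducible if and only if $p=2$, the type is $B_n$ or $C_n$ with $n\geqs2$, and one
highest weight is supported on the long simple roots and the other on the short ones.
\end{lem}

\subsection{Diagonal embeddings}

\begin{lem}\label{l:diag}
Suppose $V|_H$ is irreducible and $H$ normalizes a semisimple subgroup $L=L_1\cdots L_t$ of
$G$, whose simple factors are classical and are permuted transitively by $H$. Suppose that for
all $i\neq j$ there is a composition factor $U_1\otimes\cdots\otimes U_t$ of $V|_L$ with the
following property: the $p$-restricted parts of the highest weights of $U_i$ and $U_j$ are
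nonzero, and they involve a common fundamental weight if $p=2$ and $L_i$ has type $B$ or $C$.
If $X\leqs L$ projects onto every $L_i$, then $X=L$.
\end{lem}

\begin{proof}
For each $i$, exactly one simple factor of $X$ projects nontrivially to $L_i$. If $X\neq L$,
then some simple factor $Y$ does so for two indices $i\neq j$. Let $\pi_i,\pi_j$ be the
resulting isogenies of simply connected groups. An element of $H$ that takes $L_i$ to $L_j$
normalizes $Y$ and intertwines $\pi_i$ with $\pi_j$, so these isogenies have the same degree.

Up to an isomorphism of the target, such an isogeny is a power of the Frobenius map, possibly
followed by a special isogeny \cite[\S3]{BoT}, so it is determined by its degree. Hence
$\pi_j=\varphi\pi_i$ for an isomorphism $\varphi:L_i\to L_j$. Thus $X$ acts on
$U_i\otimes U_j$ through the $L_i$-module $U_i\otimes U_j^{\varphi}$. This module is reducible,
by Lemma \ref{l:seitz} applied to the $p$-restricted Steinberg factors. So
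$U_1\otimes\cdots\otimes U_t$ is a reducible tensor product of irreducible $X$-modules, contrary
to Lemma \ref{l:cliff}(iii).
\end{proof}

\section{Subgroup structure}

Here we state the classification results that we quote. We assume Hypothesis \ref{h}, with
$(G,p)\neq(B_n,2)$.

\subsection{The reduction theorem}

The \emph{geometric subgroups} of positive dimension of a classical group on $W$ are the
following (see \cite{LS}):
\begin{itemize}
\item the stabilizers of totally singular or non-degenerate subspaces, and of non-singular
$1$-spaces;
\item the stabilizers of decompositions of $W$ as a direct sum of isometric, pairwise
orthogonal subspaces, or of two totally singular subspaces;
\item the normalizers of tensor products of classical groups on $W=W_1\otimes\cdots\otimes W_t$,
where $t=2$ or the $W_i$ are isometric (if $p=2$ and $W$ carries a non-degenerate form, then
the $W_i$ are symplectic);
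\item the normalizers of smaller classical groups on $W$.
\end{itemize}
A \emph{maximal geometric subgroup} is one that is maximal among these.

\begin{thm}[{\cite[Theorems 1 and 1$'$]{LS}}]\label{t:ls}
Let $H$ be a closed subgroup of $G$, or of $\GO(W)$ when $G=D_n$ with $n\geqs 3$, and suppose
$0<\dim H<\dim G$. If $H$ lies in no geometric subgroup, then $H^0$ is simple, it is
irreducible and tensor indecomposable on $W$, and it lies in no smaller classical group on $W$.
\end{thm}

We call such a subgroup $H$ \emph{non-geometric}.

\subsection{The known triples}

The next statement combines \cite[Theorem 1]{Seitz}, as corrected in \cite[Theorem 1.2]{CT},
for connected $M$, with \cite[Theorem 1]{BGT} for disconnected $M$. The restrictions to $M^0$
are given in the same sources. For the bearing of \cite{CT} on \cite{BGMT,BGT}, see
\cite[\S5]{BT}.

\begin{thm}\label{t:geom}
Let $M$ be a maximal geometric subgroup of $G$ with $V|_M$ irreducible. Then $V$ is a spin
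module and $M$ is a decomposition subgroup, or $(G,M,\l)$ is in rows 1--11 of Table
\ref{tab:all} or in Table \ref{tab:M}. Here triples are listed up to duality in type $A$, and
up to conjugacy under $\GO(W)$ in type $D$. In all these rows $V|_M$ is irreducible, and in
rows a--e so is $V|_{M^0}$.
\end{thm}

\begin{table}[ht]\small
$$\begin{array}{llllll}\hline
 & G & M & \l & \l|_{M^0} & \text{Conditions}\\ \hline
\text{a} & A_{2m-1} & C_m & a\l_1 & a\o_1 & a,m\geqs2,\ p\neq2\\
 & & & a\l_k+b\l_{k+1} & a\o_k+b\o_{k+1} & k<m,\ a+b=p-1>1,\\
 & & & & & a\neq0\text{ if }k=m-1\\
\text{b} & A_{2m} & B_m & \l_k & \o_k\ \ (2\o_m\text{ if }k=m) & 2\leqs k\leqs m,\ p\neq2\\
\text{c} & A_{2m-1} & D_m.2 & \l_k & \o_k\ \ (\o_{m-1}+\o_m\text{ if }k=m-1) & 2\leqs k<m,\ p\neq2\\
\text{d} & C_m & D_m.2 & \sum_{i<m}a_i\l_i & \sum_{i<m}a_i\o_i+a_{m-1}\o_m & m\geqs3,\ p=2\\
\text{e} & D_{m+1} & B_m & \sum_{i\leqs m}a_i\l_i & \sum_{i\leqs m}a_i\o_i & a_m\neq0,\text{ see below}\\
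\text{f} & D_4 & C_1^3.\Sym_3 & \l_1+\l_4,\ \l_3+\l_4 & & p=2\\ \hline
\end{array}$$
\caption{The remaining maximal geometric subgroups}\label{tab:M}
\end{table}

In row e, $p$ must divide $a_i+a_j+j-i$ for any two consecutive nonzero coefficients with
$i<j\leqs m$. In particular,
\begin{equation}\label{e:parity}
\text{if $p=2$, then $B_m$ is irreducible on $V_{D_{m+1}}(\l_1+\l_m)$ if and only if $m$ is odd.}
\end{equation}

For non-geometric subgroups we need only the following. Part (i) comes from
\cite[Theorems 1 and 3]{BGMT}. Given (i), part (ii) is read from \cite[Table 1]{Seitz}. That
table omits $V_{C_2}(\l_2)$, the natural module for $B_2$, but the only non-geometric subgroup
of $C_2$ is $A_1$, with $p\neq2,3$.

\begin{thm}\label{t:non}
Let $H$ be a non-geometric subgroup of $G$ with $V|_H$ irreducible.
\begin{itemize}
\item[{\rm (i)}] $V|_{H^0}$ is reducible exactly when $(G,H,\l)$ is the triple in row 12 of
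Table \ref{tab:all}. If instead $G=D_n$, the module $V$ extends to $\GO(W)$, and $H$ is a
non-geometric subgroup of $\GO(W)$ that is irreducible on $V$, then $V|_{H^0}$ is irreducible.
\item[{\rm (ii)}] If $G=A_n$, then $\l$ is fundamental. If $G=D_n$, then $V$ is a spin module
or $(G,H^0)=(D_4,B_3)$. If $G=C_n$, then $\l=\l_k$ with $k<n$, or $(n,\l,p)=(3,\l_1+\l_2,2)$,
or $(n,\l)=(2,\l_2)$ with $p\neq2,3$.
\end{itemize}
\end{thm}

We will use the following consequence twice.

\begin{lem}\label{l:fix}
Suppose $G$ is orthogonal, $p\neq2$, $V$ is not a spin module and $V|_H$ is irreducible. Then
the fixed space $W^X$ has dimension at most $1$.
\end{lem}

\begin{proof}
The radical of $W^X$ is totally singular and $H$-stable, so it is zero. The orthogonal
complement of $W^X$ has dimension at least $2$, since $X\neq1$. If $\dim W^X\geqs2$, then $H$
lies in the stabilizer of $W^X$, a geometric subgroup whose identity component fixes no nonzero
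vector. But Theorem \ref{t:geom} offers only rows 3 and e, and there $M^0$ does fix one.
\end{proof}

\section{Geometric subgroups: The connected case}

We begin with the result that produces the new family. The notation is that of Section
\ref{ss:not}.

\begin{prop}\label{p:two}
Let $p=2$, $n\geqs2$, and let $\mu=\sum_{i<n}a_i\o_i$ be a nonzero $2$-restricted weight of
$B_n$. Let $H<B_n$ be a proper closed subgroup of positive dimension that is irreducible on
$V_{B_n}(\mu)\otimes S$. Then $\mu=\o_1$ and $H=B_l^t.\Gamma$, where $n=lt$, $t>1$ and
$\Gamma\leqs\Sym_t$ is transitive.
\end{prop}

\begin{proof}
We use induction on $n$. The group $H$ is irreducible on $S$, so by Theorem \ref{t:non}(ii) its
image in $\Sp_{2n}$ lies in a maximal geometric subgroup. Let $J$ be the preimage of that
subgroup. As $p=2$ and $J$ is not parabolic, $J$ is $D_n.2$, $B_aB_{n-a}$ or $B_l^t.\Sym_t$.

Suppose $J=D_n.2$. The restriction of $\mu$ to $D_n$ is nonzero and $2$-restricted, so
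$V_{B_n}(\mu)\otimes S$ has a $D_n$-subquotient that is the tensor product of a nontrivial
$2$-restricted irreducible module and a spin module. It is reducible by Lemma \ref{l:seitz}
(applied to one simple factor if $n=2$). This contradicts Lemma \ref{l:cliff}(iii) for $J$.

Since $J\neq D_n.2$ is irreducible on $V_{B_n}(\mu)$, Theorem \ref{t:geom} gives $\mu=\o_1$.
So $J$ is irreducible on $E$, and $J=B_l^t.\Sym_t$. Now $H$ is transitive on the summands in
\eqref{e:ES}, and the stabilizer of the first summand acts irreducibly on it. Let $P$ be the
projection of this stabilizer to the first factor $B_l$. Then $P$ is irreducible on
$E_1\otimes S_1$. Its identity component is the projection of $X$, which is nontrivial by
transitivity.

If $l=1$ then $P=B_1$, because $\dim(E_1\otimes S_1)=4$, while irreducible modules for proper
subgroups of $B_1$ of positive dimension have dimension at most $2$. If $l>1$, then induction
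applies unless $P=B_l$. In every case $P^0=B_r^s$ with $rs=l$, and $P$ permutes these $s$
factors transitively.

The product $L=B_r^{st}$ of the $t$ projections of $X$ is therefore normalized by $H$, which is
transitive on its simple factors, and $X$ projects onto each of them. By \eqref{e:ES} for $L$,
all the $2$-restricted parts in Lemma \ref{l:diag} involve $\o_r$. Hence $X=L$. The normalizer
of $L$ is $B_r^{st}.\Sym_{st}$, and the result follows.
\end{proof}

We now start the proof of Theorem \ref{t:all}, by induction on $\dim G$. By Section
\ref{ss:not} we may assume $(G,p)\neq(B_n,2)$. \emph{Until the end of Section \ref{s:disc},
Hypothesis \ref{h} holds, $V|_H$ is irreducible, $V|_X$ is reducible, and $H$ lies in a maximal
geometric subgroup $M$ from one of the rows 1--11 or a--e.}

\begin{prop}\label{p:conn}
If $M$ is in one of the rows a--e and $H\leqs M^0$, then the conclusion of Theorem \ref{t:all}
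holds.
\end{prop}

\begin{proof}
First take row e with $V$ a spin module. If $p\neq2$, then $M$ is a decomposition subgroup. If
$p=2$, then by induction $H$ is a decomposition subgroup of $M=B_m$, and hence of $G$.

Next take row e with $p=2$ and $V$ not a spin module. By Lemma \ref{l:seitz},
$V|_M=V_M(\mu)\otimes S$ with $\mu=\sum_{i<m}a_i\o_i\neq0$. Proposition \ref{p:two} and
\eqref{e:parity} now give row 14.

In all other cases $(M^0,H,V)$ satisfies Hypothesis \ref{h}, and $V|_{M^0}$ is not a spin
module. By induction, $\mu=\l|_{M^0}$ occurs in Table \ref{tab:all} as a highest weight for the
group $M^0$. We compare the two tables.

\emph{Row a.} Each weight in Table \ref{tab:all} for $C_m$ is fundamental or equals
$\o_{m-1}+\frac{p-3}{2}\o_m$. The weight $\mu$ has neither form.

\emph{Rows b and e.} Here $p\neq2$. If $m=2$, then $\mu$ is the weight $2\o_1$ of $C_2$, which
was just excluded. Otherwise $(M^0,H,V)$ must be in row 3, so the coefficient of $\o_m$ in $\mu$
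is $1$ and $X=D_m$. The first condition fails in row b. In row e the second gives
$\dim W^X=2$, contrary to Lemma \ref{l:fix}.

\emph{Rows c and d.} Here $\mu\neq\o_1$ is fixed by the graph automorphism that interchanges
$\o_{m-1}$ and $\o_m$. If $m=3$, then $\mu$ is a non-fundamental weight of $A_3$, and Table
\ref{tab:all} has none. If $m\geqs4$, then the only possibility is a triality image of row 14,
with $m=4$, $p=2$ and $\mu=\o_3+\o_4$. So $G=C_4$ and $\l=\l_3$. In row 14, the end node outside
the support of the highest weight corresponds to a module that restricts to $B_3$ as $S$. For
$\mu$, that node corresponds to $W$. Thus $X=A_1^3$ acts on $W$ as $S_1\otimes S_2\otimes S_3$,
and we obtain row 13.
\end{proof}

\section{Geometric subgroups: The disconnected case}\label{s:disc}

In rows 1--11, $H$ permutes the summands of $V|_{M^0}$ transitively, and the stabilizer in $H$
of a summand acts irreducibly on it. In rows 2--8 the number of summands is $|M:M^0|$, so
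$HM^0=M$ and this stabilizer is $H\cap M^0$.

\begin{prop}\label{p:torus}
If $M$ is in row 1, then $X=M^0$.
\end{prop}

\begin{proof}
The image $\Gamma$ of $H$ in $\Sym_{n+1}$ is transitive on $k$-subsets, where
$2\leqs k\leqs n-1$. By the theorem of Livingstone and Wagner \cite{LW}, it is therefore
transitive on points and on $2$-subsets. We now use a well-known observation. The
$\Gamma$-invariant symmetric bilinear forms on $\mathbb{Q}^{n+1}$ form a space of dimension
$2$, whereas a decomposition into three nonzero submodules would give three independent forms.
So the sum-zero hyperplane is an irreducible $\mathbb{Q}\Gamma$-module. This hyperplane is the
rational cocharacter space of the torus $M^0$, and the cocharacters of $X$ span a nonzero
submodule. Hence $X=M^0$.
\end{proof}

\begin{prop}\label{p:dm}
If $M$ is in row 2 or 3, then $X=M^0$.
\end{prop}

\begin{proof}
If $m=2$, then $V=\Lambda^2(W)={\rm Lie}(M^0)$ has the nonzero $H$-stable subspace
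${\rm Lie}(X)$, so $X=M^0$. Now let $m\geqs3$ and suppose $X\neq M^0$. Let $W_0$ be the natural
$2m$-dimensional module for $M^0=D_m$. The group $H\cap M^0$ is irreducible on an $M^0$-module
whose highest weight is $p$-restricted and not fundamental, and $p\neq2$. Theorems \ref{t:geom}
and \ref{t:non}(ii), applied to $M^0$, leave two possibilities.

The first is $H\cap M^0\leqs B_{m-1}$ (row e, or row a if $m=3$). Then $X$ fixes a nonzero
vector of $W_0$. In row 2 this puts $H$ in a parabolic subgroup, and in row 3 it contradicts
Lemma \ref{l:fix}.

The second is that $m=4$ and $X=B_3$ is irreducible on $W_0$. Every automorphism of $B_3$ is
inner, so by Schur's lemma each element of $H$ acts on $W_0$ as a scalar multiple of an element
of $X$. This contradicts $HM^0=M$.
\end{proof}

\begin{prop}\label{p:prod}
Suppose $M$ is in one of the rows 4--11. Then $X=M^0$, except that in row 7 with $p=2$ we may
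instead have $N^0\leqs H\leqs N$ with $N$ as in row 11.
\end{prop}

\begin{proof}
The group $H$ permutes the simple factors $M_i$ of $M^0$ transitively. Indeed, $HM^0=M$ in rows
4--8, and in rows 9--11 the factors correspond to the summands. The summands in Table
\ref{tab:all} have the property required in Lemma \ref{l:diag}. So $X=M^0$ as soon as the
projection of $X$ to $M_1$, which is nontrivial, is surjective.

Suppose $M_1$ has rank one. If the projection is not surjective, then all the projections of $X$
are tori, and so is $X$. The displayed summand has weights $\nu$, $\nu-\beta$ and $\nu-2\beta$,
where $\beta$ is the positive root of $M_1$. As $\beta$ is nontrivial on $X$, this contradicts
Lemma \ref{l:cliff}(i). This settles rows 8--11, and row 5 with $m=1$.

In the remaining cases, let $P$ be the projection of $H\cap M^0$ to $M_1$ and suppose
$P\neq M_1$. The group $P$ is irreducible on the first tensor factor of every summand. We apply
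Theorems \ref{t:geom} and \ref{t:non}(ii) to $P<M_1$.

\emph{Row 4.} Irreducibility on $V_{M_1}(2\o_1)$ puts $P$ in a symplectic group (row a), and
that group is reducible on $V_{M_1}(\o_2)$.

\emph{Row 5.} The weight $(a+1)\o_m$ of $C_m$, with $p$ odd, can occur only if $m=2$, $a=0$ and
$p\neq3$. But $p=2a+3$.

\emph{Row 6.} The weight $\o_1+\o_m$ of $D_m$, with $m$ odd and $p=2$, can occur only in row e.
This is excluded by \eqref{e:parity}.

\emph{Row 7.} If $p\neq2$, the weight $\o_1+\o_2$ of $C_2$ can occur only in row 5, which
requires $p=5$. If $p=2$, we use Proposition \ref{p:two} with $n=2$ instead. It shows that
$P^0=B_1^2$ acts on the natural module for $M_1=\Sp_4$ as $S_1\otimes S_2$. So the product of the
two projections of $X$, which $H$ normalizes, is $\Sp_2\otimes\Sp_2\otimes\Sp_2\otimes\Sp_2$.
Thus $H$ lies in a maximal geometric subgroup $C_1^4.\Sym_4$. By Theorem \ref{t:geom} we are in
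row 11, which was settled above.
\end{proof}

\begin{prop}\label{p:go}
If $M$ is in row c or d, then $H\leqs M^0$.
\end{prop}

\begin{proof}
Suppose not. After adjusting by scalars, we may regard $H$ as a subgroup of $\GO(W)$ that is not
contained in $\SO(W)$, where $\dim W=2m\geqs6$. As $V|_X$ is reducible, $X\neq\SO(W)$, and Theorem
\ref{t:non}(i) shows that $H$ lies in a geometric subgroup $J$ of $\GO(W)$.

If $J$ stabilizes a tensor decomposition, then there are just two factors. For with three or more,
the factors have the same even dimension, and $J$ is generated by elements $g\otimes1$ in which the
identity acts on a space of even dimension. Such elements lie in $\SO(W)$.

\emph{Row c.} Here $H$ stabilizes a proper subspace, a direct sum decomposition, or a
decomposition $W_1\otimes W_2$ with some $\dim W_i\geqs3$. The stabilizer of this structure in
$G=\SL(W)$ is a geometric subgroup whose identity component fixes no non-degenerate bilinear form.
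By Theorem \ref{t:geom}, it lies in a subgroup $N$ from row 1 or 4. Propositions \ref{p:torus} and
\ref{p:prod} give $X=N^0$, which is absurd since $X\leqs\SO(W)$.

\emph{Row d.} By Theorem \ref{t:geom}, every geometric subgroup of $G=\Sp(W)$ that is irreducible
on $V$ lies in an orthogonal group. The stabilizer in $G$ of a subspace or of an orthogonal
decomposition contains a long root subgroup, so it lies in no orthogonal group. Also, the normalizer
of $\Sp(W_1)\otimes\Sp(W_2)$ is connected if $\dim W_1\neq\dim W_2$. Hence $J$ is ${\rm GL}_m.2$, or
$\Sp_{2l}\wr\Sym_2$ acting on $K^{2l}\otimes K^{2l}$ with $l\geqs2$. In both cases $V|_J$ is
irreducible and $|J:J^0|=2$.

Let $J={\rm GL}_m.2$. Write $\l=(x_1,\dots,x_m)$ in the usual coordinates, and set $s=\sum x_i$.
Since $\l\neq\l_1$, we have $x_1\geqs x_2>0$. Changing signs of coordinates shows that $Z(J^0)$ has
the three distinct weights $s$, $s-2x_2$ and $-s$ on $V$. But Lemma \ref{l:cliff}(i) allows at most
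two.

Let $J=\Sp_{2l}\wr\Sym_2$. Choose a weight basis $e_1,\dots,e_{2l}$ of $K^{2l}$ whose flag is fixed
by a Borel subgroup of $\Sp_{2l}$. Let $\e_{ij}$ be the weight of $e_i\otimes e_j$ for the diagonal
torus of $G$. The lexicographic order on these vectors defines a Borel subgroup of $G$ that contains
one of $J^0$. So $\l|_{J^0}$ is the highest weight of a composition factor. With $\chi$ as in Lemma
\ref{l:cliff} for $J$, we have
$$\la\e_{ij},\chi\ra=4l+2-2(i+j).$$

Suppose $a_k\neq0$. If $\e$ is one of the first $k$ weights of $W$ and $\e'$ is not, then the
reflection in the root $\e-\e'$ subtracts a positive multiple of that root from $\l$. Lemma
\ref{l:cliff}(ii) therefore gives $\la\e-\e',\chi\ra\geqs0$. This fails for
$(\e,\e')=(\e_{13},\e_{21})$ if $3\leqs k\leqs2l$, and for $(\e_{1,2l},\e_{l+1,1})$ if $k>2l$. Hence
$\l=a\l_1+\l_2=(a+1)\e_{11}+\e_{12}$ with $a\in\{0,1\}$. The two composition factors of $V|_{J^0}$
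have highest weights
$$(a+2)\o_1\otimes(a\o_1+\o_2)\quad\text{and}\quad(a\o_1+\o_2)\otimes(a+2)\o_1.$$

Put $\nu=(a\o_1+\o_2)\otimes(a\o_1+\o_2)$. This weight is obtained from either highest weight by
subtracting one simple root, at a node with coefficient $a+2$. As $p=2$, it has multiplicity $a$ in
each composition factor. On the other hand, $(a+1)\e_{11}+\e_{22}$ and $a\e_{11}+\e_{12}+\e_{21}$
both restrict to $\nu$. The first is conjugate to $\l$, and so is the second if $a=0$. If $a=1$, the
second is conjugate to $\l-\alpha_1-\alpha_2$, whose multiplicity is that of the zero weight in the
$8$-dimensional module for a Levi factor $\SL_3$, namely $2$. Thus $2a\geqs a+2$, a contradiction.
\end{proof}

\section{Non-geometric subgroups and maximality}

\begin{proof}[Proof of Theorem \ref{t:all}]
If $H$ is non-geometric, then Theorem \ref{t:non}(i) gives row 12. Otherwise $H$ lies in a maximal
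geometric subgroup $M$, to which Theorem \ref{t:geom} applies. If $V$ is a spin module and $M$ is a
decomposition subgroup, then so is $H$. In row f, $M$ lies in the spin subgroup $B_3$ by Section
\ref{ss:not}, so a triality automorphism takes us to row e. Rows 1--11 are covered by Propositions
\ref{p:torus}--\ref{p:prod}, and rows a--e by Propositions \ref{p:go} and \ref{p:conn}.
\end{proof}

\begin{lem}\label{l:max}
A group $N$ in Table \ref{tab:all} is maximal in $G$, except in rows 13 and 14, and in rows 7 and 11
when $p=2$.
\end{lem}

\begin{proof}
In the excepted cases $N$ lies properly in $D_4$, $B_{lt}$ or $B_4$, by Section \ref{ss:not}. In any
other case, suppose $N<N'<G$ with $N'$ closed. Since $N$ is maximal geometric or non-geometric, $N'$
is non-geometric. So $Y=(N')^0$ is as described in Theorem \ref{t:ls}. It properly contains $N^0$ (in
row 12, because $N=N_G(N^0)$). Thus $Y$ is simple, of rank at least that of $N^0$, and $W$ is a tensor
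indecomposable irreducible $Y$-module on which $Y$ does not induce a full classical group. In type $A$
this module is not self-dual.

By the tables of small modules in \cite{Lubeck}, the only possibility is $Y=B_4<D_8$, in row 7 or 11.
Then $N^0$ is a proper semisimple subgroup of maximal rank in $B_4$. Since $p\neq2$, it centralizes a
non-central element of $B_4$. This is impossible, because $N^0$ is irreducible on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The description of $V|_{N^0}$ in Remark \ref{r:tab} is taken from \cite{BGT} for rows 1--11 and from
\cite{BGMT} for row 12. In row 14 we have $V|_{B_{lt}}=E\otimes S$ by \eqref{e:parity} and Lemma
\ref{l:seitz}, so the description is \eqref{e:ES}. Row 13 follows from row 14 by triality, since
$V_{C_4}(\l_3)$ restricts to $D_4$ as $V_{D_4}(\o_3+\o_4)$.

As the summands are pairwise non-isomorphic, a group $H$ with $N^0\leqs H\leqs N$ is irreducible on
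$V$ if and only if it permutes them transitively. In row 1 this means transitivity on $k$-subsets. In
rows 2--8 and 12 it means $H=N$. In rows 9--11, 13 and 14 it means transitivity on the simple factors
of $N^0$. After removing the maximal subgroups identified in Lemma \ref{l:max}, we are left with
exactly Table \ref{tab:main}. Together with Theorem \ref{t:all}, this proves both assertions.
\end{proof}

\end{document}
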